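\documentclass[british]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Zh}{\mathbb{Z}[\tfrac12]}
\newcommand{\co}{\colon\thinspace}
\newcommand{\wD}{\widehat{D}}
\DeclareMathOperator{\Diff}{Diff}

\title{The stable range for mapping class groups of Klein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

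\begin{abstract}
The homology of the mapping class groups of unorientable surfaces stabilises as crosscaps are added. The best known range, due to Randal-Williams, has slope $1/3$. We show that this range is optimal in every degree, the first non-zero relative homology group having order $2$. We also show that after inverting $2$ there is stability with slope $1/2$. In particular the moduli space of closed Klein surfaces with $g$ crosscaps has its stable rational cohomology in all degrees up to $(g-3)/2$. The proofs use a spectral sequence indexed by M\"obius graphs, together with the involutions which reflect boundary circles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Harer \cite{harer} proved that the homology of the mapping class group of an oriented surface is independent of the genus $h$ in a range of degrees. After work of Ivanov \cite{ivanov}, Boldsen \cite{boldsen} and Randal-Williams \cite{rw} this range extends to about $2h/3$. The slope is the best possible, even with rational coefficients, because of relations among tautological classes (see Morita \cite{morita} and Galatius, Kupers and Randal-Williams \cite{gkrw}).

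Wahl \cite{wahl} proved the corresponding theorem for the mapping class group $\Gamma_{g,b}$ of an unorientable surface with $g$ crosscaps and $b$ boundary circles, in degrees up to about $g/4$. With \cite{gmtw} this identifies the stable homology with that of the infinite loop space $\Omega_0^\infty MTO(2)$, whose rational cohomology is a polynomial algebra on classes $\zeta_i$ of degree $4i$. Randal-Williams \cite{rw} improved the range to
\[H_q(\Gamma_{g,b},\Gamma_{g-1,b};\Z)=0\quad\text{for }g\geq 3q+2,\]
and Vistrup \cite{vistrup} has obtained secondary stability and a refined range for the addition of handles.

It has remained open whether the slope $1/3$ can be improved. A handle is worth two crosscaps, so this is the slope one would guess from the oriented case. However the oriented obstruction is detected by the powers of the first Miller--Morita--Mumford class, which has no rational counterpart for unorientable surfaces. The calculations of $H_1$ by Korkmaz \cite{korkmaz} and Stukow \cite{stukow2} show that the range is sharp for $q=1$ and $q=2$.

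We answer this question. The answer depends on the prime $2$: the range is sharp over $\Z$ for every $q$, while over $\Zh$ the slope is at least $1/2$.

Our starting point is the way in which Braun \cite{braun} passes from Riemann surfaces to Klein surfaces. He adjoins to the gluing operations an involution reflecting the piece of boundary being glued, and ribbon graphs are then replaced by M\"obius graphs. Both steps are used here. M\"obius graphs label the ways of cutting a surface along arcs, and the graphs which limit the stable range cancel against others as long as the reflections of boundary circles act trivially. Where they do not act trivially we keep their $(-1)$--eigenspaces as part of the induction.

\begin{notation*}
Surfaces are compact and connected, and have non-empty boundary unless we call them closed. The \emph{Euler genus} of a surface $F$ with $b$ boundary circles is $2-\chi(F)-b$. If $F$ is unorientable this is the number of crosscaps and we just call it the genus. We write $\Gamma(F)$ for the group of isotopy classes of diffeomorphisms fixing $\partial F$ pointwise. The unorientable surface of genus $g\geq1$ with $b$ boundary circles is $N_{g,b}$ and $\Gamma_{g,b}=\Gamma(N_{g,b})$. For $b\geq1$ boundary connected sum with a M\"obius band gives an inclusion $\Gamma_{g-1,b}\subset\Gamma_{g,b}$.
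\end{notation*}

\subsection*{Outline and main results}
The first section contains the connectivity results for arc complexes that we need. They are essentially due to Harer and Wahl, and a reader who knows \cite{wahl} needs only Corollary~\ref{cor:conn}. In the second section we describe the orbits of arc systems by M\"obius graphs, introduce the reflections of boundary circles and construct our spectral sequence.

In the third section we invert $2$ and prove the following.

\begin{theorem*}
Let $b\geq 1$. Then $H_q(\Gamma_{g,b},\Gamma_{g-1,b};\Zh)=0$ for $g\geq 2q+2$.
\end{theorem*}

It follows that $H^\bullet(\Gamma_{g,b};\Q)\cong\Q[\zeta_1,\zeta_2,\ldots]$ in degrees up to $(g-3)/2$, for closed surfaces as well.

In the fourth section we return to integral coefficients. The spectral sequence bounds the first unstable group from above, and a characteristic class with twisted coefficients bounds it from below.

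\begin{theorem*}
Let $b\geq1$ and $q\geq 1$. Then $H_q(\Gamma_{3q+1,b},\Gamma_{3q,b};\Z)\cong\Z/2$.
\end{theorem*}

We end by restating the results in terms of the stabilisation maps.

\section{Preliminaries on arc complexes}
We need the exact connectivity of two complexes of arcs. We give one proof for both, using the method of Harer \cite{harer} and Wahl \cite{wahl}.

For a simplicial complex $X$ let $C(X)$ be the augmented integral chain complex, \emph{graded by the number of vertices}, so that the empty simplex has degree $0$. Let $\gamma(X)\in\{0,1,\ldots,\infty\}$ be the lowest degree in which $C(X)$ has homology. For a join we have $C(X*X')=C(X)\otimes C(X')$, and so $\gamma(X*X')\geq\gamma(X)+\gamma(X')$.

\subsection{Marked surfaces and systems of arcs}
A \emph{marked surface} is a surface $F$ with a non-empty finite set $\Delta\subset\partial F$. The points of $\Delta$ divide the circles containing them into \emph{segments}. An \emph{arc} is a path with endpoints in $\Delta$, embedded in the interior of $F$ apart from its endpoints, which is neither null-homotopic nor isotopic to a segment. Arcs are considered up to isotopy fixing the endpoints. A \emph{system} is a set of distinct arcs which can be made disjoint away from their endpoints. The systems are the simplices of a finite dimensional complex $A(F)$.

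We write $F_\sigma$ for the result of cutting $F$ along a system $\sigma$. Its components $F_i$ are marked surfaces and the link of $\sigma$ is the join of the $A(F_i)$. Cutting along an arc increases $\chi$ by $1$ and the number of segments by $2$.

\begin{theorem}[Hatcher \cite{hatcher}, see also \cite{wahl}]\label{thm:hatcher}
If $F$ is a disc then $\gamma(A(F))\geq|\Delta|-3$. If $F$ is an annulus with $\Delta$ contained in one boundary circle then $\gamma(A(F))\geq|\Delta|-1$. In all other cases, orientable or not, $A(F)$ is contractible.
\end{theorem}

\subsection{Odd arcs}
\begin{definition}
A \emph{parity} on a marked surface is a homomorphism $\xi\co H_1(F,\Delta;\FF)\to\FF$ which vanishes on all two-sided closed curves. A path with endpoints in $\Delta$ is \emph{odd} or \emph{even} according to the value of $\xi$. We define subcomplexes of $A(F)$ as follows:
\begin{itemize}
\item $B(F)$ consists of the systems of odd arcs.
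\item $X(F)$ consists of those $\sigma\in B(F)$ for which $F_\sigma$ is connected.
\item If $F$ is unorientable, $Y(F)$ consists of those $\sigma\in X(F)$ for which $F_\sigma$ is unorientable.
\end{itemize}
\end{definition}

A parity restricts to each component of $F_\sigma$. Let $z$ be the number of boundary circles missing $\Delta$, let $m$ be the number of even segments and let $l$ be the number of odd segments. Note that $l$ is even. We set
\[c(F)=-2\chi(F)-z+m+\tfrac{l}{2},\qquad n(F)=1-\chi(F)-z.\]

\begin{lemma}\label{lem:B}
If $\xi\neq0$ then $\gamma(B(F))\geq c(F)$.
\end{lemma}

\begin{proof}
Suppose first that some $v\in\Delta$ lies on no odd segment. Then every odd embedded path starting at $v$ is an arc. Since embedded paths starting at $v$ generate $H_1(F,\Delta;\FF)$, there is an odd arc $a$ starting at $v$. Put $\sigma\in B(F)$ in minimal position with $a$ and suppose that they cross. Let $e\in\sigma$ be the arc containing the first crossing along $a$. Cut $e$ there and join both halves to $v$ along $a$. The two resulting paths have sum $[e]$, so exactly one is odd. It is an arc, it is disjoint from $\sigma$, and it crosses $a$ fewer times than $e$ does. Replacing $e$ by this arc defines a surgery flow in the sense of \cite{hatcher} and \cite[Section 2]{hv}, which retracts $B(F)$ onto the star of $a$. So $B(F)$ is contractible.

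Now suppose every point of $\Delta$ lies on an odd segment, and argue by induction on $\dim A(F)$. Call a piece of $F$ \emph{null} if $\xi$ vanishes on it. Gluing null pieces along arcs gives a null piece, because a path crossing an arc can be pushed through an endpoint of that arc.

For $\tau\in A(F)$ let $\tau_0$ be its set of even arcs. Let $\beta(\tau)\subset\tau_0$ consist of the arcs bordering a non-null component of $F_{\tau_0}$. As $F$ is not null, $\beta(\tau)$ is empty only if $\tau\in B(F)$. Let $t(\tau)$ be the sum of the positive integers $|\Delta_i|-2\chi(F_i)$ over the null components $(F_i,\Delta_i)$ of $F_{\tau_0}$. Removing an arc outside $\beta(\tau)$ changes neither $\beta$ nor $t$. Removing an arc of $\beta(\tau)$ either decreases $t$, or preserves $t$ and decreases $|\beta|$. So we can filter $C(A(F))/C(B(F))$ lexicographically by $(t,|\beta|)$. The associated graded is a sum, over certain systems $\beta$ of $k\geq1$ even arcs, of the complexes
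\[\bigotimes_{F_i\text{ non-null}}C(B(F_i))\otimes\bigotimes_{F_i\text{ null}}C(A(F_i))\]
shifted up by $k$. Here $F_i$ runs over the components of $F_\beta$.

Since the arcs of $\beta$ are even we have $\sum c(F_i)=c(F)$. For non-null $F_i$ we have $\gamma(B(F_i))\geq c(F_i)$ by induction. For null $F_i$ Theorem~\ref{thm:hatcher} gives $\gamma(A(F_i))\geq c(F_i)$, except that for a disc it gives $c(F_i)-1$. A null disc has at least three sides, and by assumption no two consecutive sides are segments of $F$. So at least two of its sides come from $\beta$. Each arc of $\beta$ has at most one null side, so there are at most $k/2$, and hence at most $k-1$, null discs.

It follows that $C(A(F))/C(B(F))$ has no homology in degrees up to $c(F)$. Since $l\geq2$, Theorem~\ref{thm:hatcher} also gives $\gamma(A(F))\geq c(F)$, and the long exact sequence completes the proof.
\end{proof}

\begin{lemma}\label{lem:X}
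If $\xi\neq0$ then $\gamma(X(F))\geq n(F)$.
\end{lemma}

\begin{proof}
We use induction on $\dim A(F)$. For a disc $n(F)=0$. Otherwise $c(F)-n(F)=-\chi(F)-1+m+l/2\geq0$, so $\gamma(B(F))\geq n(F)$.

For $\tau\in B(F)$ let $\beta(\tau)$ be the set of its arcs whose two sides lie in different components of $F_\tau$. Removing an arc outside $\beta(\tau)$ preserves this set, and removing an arc in it makes it smaller. Filter $C(B(F))/C(X(F))$ by $|\beta|$. The associated graded is a sum of complexes $\bigotimes_{i=1}^sC(X(F_i))$ shifted up by $k=|\beta|$, where $F_1,\ldots,F_s$ are the components of $F_\beta$ and $s\geq2$. Each $F_i$ has an odd segment, so the induction hypothesis applies. Such a summand therefore has no homology below degree
\[k+\sum n(F_i)=n(F)+s-1\geq n(F)+1.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:Y}
If $\xi\neq0$ and $F$ is unorientable then $\gamma(Y(F))\geq n(F)-1$.
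\end{lemma}

\begin{proof}
For $\tau\in X(F)$ the Poincar\'e duals of its arcs are a basis of the kernel of $H^1(F;\FF)\to H^1(F_\tau;\FF)$. So $F_\tau$ is orientable if and only if $w_1(F)$ is dual to the sum of the arcs in some subset $\beta\subset\tau$, and then $\beta$ is unique. Hence $C(X(F))/C(Y(F))$ is a sum of complexes $C(X(F_\beta))$ shifted up by $|\beta|$. Since $n(F_\beta)=n(F)-|\beta|$, Lemma~\ref{lem:X} shows that neither this quotient nor $C(X(F))$ has homology below degree $n(F)$.
\end{proof}

\begin{definition}
Let $F$ be unorientable.
\begin{itemize}
\item $Y_1(F)$ is the complex $Y(F)$ where $\Delta=\{v\}$ and the odd arcs are the one-sided loops.
\item $Y_2(F)$ is the complex $Y(F)$ where $\Delta=\{v,v'\}$ meets two different boundary circles and the odd arcs are those joining $v$ to $v'$.
\end{itemize}
\end{definition}

\begin{corollary}\label{cor:conn}
If $F$ has genus $g$ then $\gamma(Y_i(F))\geq g+i-2$ for $i=1,2$.\qed
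\end{corollary}

\section{M\"obius graphs and reflections}
\subsection{The M\"obius graph of a system of arcs}
Recall from \cite{braun} (see also Mulase and Waldron \cite{mw}) that a \emph{M\"obius graph} is a ribbon graph whose half edges are coloured by $0$ and $1$. Reversing the cyclic order and all the colours at one vertex gives the same M\"obius graph. An edge is \emph{twisted} if its halves have different colours, and we only remember which edges are twisted. Replacing vertices by discs and edges by bands gives a surface, the thickening. We always write $u$ for its Euler genus, which is the rank of its intersection form modulo $2$.

A non-empty system $\sigma\in Y_i(F)$ determines a M\"obius graph. The vertices are the points of $\Delta$ and the edges are the arcs. Each vertex has one leg, recording the boundary circle together with a fixed orientation of it. We use the reflections to give each leg the colour $0$, so that the half edges at each vertex are linearly ordered. The possible graphs are as follows:
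\begin{itemize}
\item A graph of \emph{type $1$} has one vertex and $p$ twisted loops. It is described by a word in which each of $p$ letters occurs twice. Its intersection matrix has $1$ on the diagonal and at each pair of letters which interlace.
\item A graph of \emph{type $2$} has two labelled vertices and $p$ edges joining them, each twisted or not.
\end{itemize}
The thickening of a graph of type $i$ has $p-i+2-u$ boundary circles, and in $F_\sigma$ these replace the $i$ marked circles of $F$. Comparing Euler characteristics, if $F$ has genus $g$ then $F_\sigma$ has genus
\begin{equation}\label{eq:genus}
g-2(p-i+1)+u.
\end{equation}

\begin{lemma}\label{lem:orbits}
The $\Gamma(F)$--orbits of non-empty simplices of $Y_i(F)$ correspond to the graphs of type $i$ for which \eqref{eq:genus} is positive. The stabiliser of $\sigma$ fixes each of its arcs and is $\Gamma(F_\sigma)$.
\end{lemma}

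\begin{proof}
The graph determines a regular neighbourhood of the union of $\sigma$ and the marked circles. Gluing on an unorientable surface of genus \eqref{eq:genus} realises every graph for which this number is positive. Two systems with the same graph have diffeomorphic complements. As these are unorientable, every identification of their boundaries extends to a diffeomorphism, so the systems lie in one orbit. The stabiliser preserves the order of the half edges at $v$ and so fixes each arc. It is $\Gamma(F_\sigma)$ because the components of the space of embedded arcs with fixed endpoints are contractible (Gramain \cite{gramain}).
\end{proof}

We orient each simplex by ordering its arcs according to their first appearance at $v$. This is invariant and compatible with taking faces.

\subsection{Signed boundary circles}
\begin{definition}
A \emph{decorated surface} of type $(g,j)$ is an unorientable surface $F$ of genus $g$ with the following data:
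\begin{itemize}
\item An oriented boundary circle, the \emph{main circle}, with a point $o$ on it.
\item An ordered set of $j$ other boundary circles, the \emph{signed circles}, each parametrised by $S^1\subset\mathbb{C}$.
\end{itemize}
The remaining circles are called \emph{free}. Let $G(F)$ be the group of isotopy classes of diffeomorphisms which fix the main and free circles pointwise and restrict to the identity or to complex conjugation on each signed circle. Let $\varepsilon\co G(F)\to\{\pm1\}$ be the parity of the number of circles reflected.
\end{definition}

From now on $\Lambda$ is $\Zh$, or else $\Lambda$ is $\Z$ and $j=0$. We write $\Lambda_\varepsilon$ for $\Lambda$ with $G(F)$ acting through $\varepsilon$.

Any one signed circle can be reflected by sliding it through a crosscap, so $G(F)/\Gamma(F)\cong(\Z/2)^j$. This move is the source of the relation $(aU)^*=aU$ in a closed Klein topological field theory \cite{an,tt,braun}. It shows that $H_0(G(F);\Lambda_\varepsilon)=0$ when $j\geq1$. In fact each signed circle costs one degree.

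\begin{proposition}\label{prop:signed}
$H_q(G(F);\Lambda_\varepsilon)=0$ for $q<j$.
\end{proposition}

\begin{proof}
Let $\bar F$ be obtained by gluing discs to the signed circles. Let $U_j$ be the space of $j$ distinct ordered points in the interior of $\bar F$, each with a unit tangent vector. It is connected, and it is homotopy equivalent to the space of $j$ disjoint parametrised discs in $\bar F$, each taken up to reflection. The diffeomorphism groups in question have contractible components \cite{gramain}, so there is a fibration
\[U_j\to BG(F)\to B\Gamma(\bar F).\]
Let $w$ be the orientation local system of $\bar F$, let $w_i$ be its pullback along the $i$--th point and put $w_I=\bigotimes_{i\in I}w_i$. Then $\Lambda_\varepsilon$ restricts to $w_{\{1,\ldots,j\}}$. So it is enough to show, for every $\Zh$--module $A$ and every $I$, that
\[H_q(U_j;A\otimes w_I)=0\quad\text{for }q<|I|.\]

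We use induction on $j$. By universal coefficients we may take $A=\Zh$ in the inductive step. The fibre of $U_j\to U_{j-1}$ is the unit tangent bundle $UP$, where $P$ is the interior of $\bar F$ with $j-1$ points removed. For every integer $e$ the pair $(\bar F,P)$ gives an exact sequence of local systems on $U_{j-1}$
\[0\to\bigoplus_{i<j}w_i^{e+1}\to H_1(P;w^e)\to H_1(\bar F;w^e)\to0\]
whose last term is constant. Also $H_0(P;w)=0$, since $P$ is unorientable and $2$ is invertible. As $P$ is homotopy equivalent to a graph, $H_t(UP;w^e)$ is an extension of $H_t(P;w^e)$ by $H_{t-1}(P;w^{e+1})$.

Write $w_I=w_{I'}\otimes w_j^e$ with $I'=I\setminus\{j\}$. We see that $H_t(UP;w^e)$ has a finite filtration with the following quotients:
\begin{itemize}
\item If $j\notin I$ they are constant for $t=0$, and are constant or some $w_i$ for $t\geq1$.
\item If $j\in I$ they are zero for $t=0$, constant for $t=1$, and constant or some $w_i$ for $t=2$.
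\end{itemize}
Tensoring $w_{I'}$ with $w_i$ decreases the size of the indexing set by at most $1$. In both cases the induction hypothesis shows that the Serre spectral sequence vanishes in total degree less than $|I|$.
\end{proof}

\subsection{Relative homology and capping}
\begin{definition}
For a decorated surface $F$ let $M(F)$ be the set of one-sided arcs based at $o$ with unorientable complement. Let $K(F)$ be the complex $\Lambda_\varepsilon[M(F)]\to\Lambda_\varepsilon$ in degrees $1$ and $0$ given by the augmentation. We set
\[D_q(F)=H_q(G(F);K(F)).\]
\end{definition}

If $g\geq2$ then $M(F)$ is a single orbit, and Shapiro's lemma gives
\[D_q(F)=H_q(G(F),G(F_\mu);\Lambda_\varepsilon)\quad\text{for }\mu\in M(F).\]
For $j=0$ this is $H_q(\Gamma_{g,b},\Gamma_{g-1,b};\Lambda)$. If $g=1$ then $M(F)$ is empty and $D_q(F)=H_q(G(F);\Lambda_\varepsilon)$. In particular $D_q(F)=0$ for $q<j$ by Proposition~\ref{prop:signed}, and $D_0(F)$ is $\Lambda$ for $(g,j)=(1,0)$ and zero otherwise.

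Let $S$ be a free circle and let $F^S$ be the same surface with $S$ declared to be signed. Then $G(F)$ has index $2$ in $G(F^S)$, so reflection of $S$ defines an involution $r$ of $D_q(F)$. Over $\Zh$ the transfer gives
\begin{equation}\label{eq:eigen}
D_q(F^S)\cong\{x\in D_q(F):rx=-x\}.
\end{equation}

Two decorated surfaces of type $(g,j)$ without free circles are related by a diffeomorphism respecting the decorations. Two such diffeomorphisms differ by an element of $\Gamma(F)$, which acts trivially on $D_q(F)$. So these surfaces determine a single group $\wD_q(g,j)$, with no ambiguity of sign. For any $F$ of type $(g,j)$, gluing discs to all the free circles gives the \emph{capping map}
\[D_q(F)\to\wD_q(g,j).\]

\begin{lemma}\label{lem:band}
Let $F'$ be obtained from $F$ by attaching a band, away from $o$, which splits the main circle or a free circle into two circles. Then $D_q(F)\to D_q(F')$ commutes with the capping maps.
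\end{lemma}

\begin{proof}
If the circle is free, the band and the two new discs together form a disc glued to that circle. If it is the main circle, the band and the one new disc form a disc glued along an interval missing $o$. In both cases the inclusion of capped surfaces is isotopic to a diffeomorphism respecting the decorations.
\end{proof}

\subsection{The spectral sequence}
Choose $v\neq o$ on the main circle and, in the case of $Y_2(F)$, choose $v'$ on a free circle. Then $G(F)$ acts on $Y_i(F)$, with the orbits described in Lemma~\ref{lem:orbits}. Each $F_\sigma$ is a decorated surface, its main circle being the one containing $o$, and the stabiliser of $\sigma$ is $G(F_\sigma)$.

\begin{proposition}\label{prop:ss}
For $i=1,2$ there is a spectral sequence with
\[E^1_{p,q}=\bigoplus_\sigma D_q(F_\sigma),\qquad E^\infty_{p,q}=0\quad\text{for }p+q\leq g+i-3,\]
where $\sigma$ runs over the orbits of systems of $p\geq0$ arcs in $Y_i(F)$. In particular $E^1_{0,q}=D_q(F)$. The differential $d^1$ is the alternating sum of the maps given by regluing one arc.
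\end{proposition}

\begin{proof}
Consider the double complex whose $p$--th column is the sum of the $K(F_\sigma)$ over all $\sigma\in Y_i(F)$ with $p$ arcs. Its two rows are
\[C(Y_i(F))\otimes\Lambda_\varepsilon\qquad\text{and}\qquad\bigoplus_{\mu\in M(F)}C(Y_i(F_\mu))\otimes\Lambda_\varepsilon.\]
By Corollary~\ref{cor:conn} the total complex has no homology in degrees up to $g+i-3$, and so the same holds for the homology of $G(F)$ with coefficients in it. Now filter by $p$ and apply Shapiro's lemma.
\end{proof}

In computing $d^1$ each face must be moved to the chosen representative of its orbit. We always do this with an element of $\Gamma(F)$, which respects decorations and hence capping maps.

The column $p=1$ for $Y_1(F)$ is dealt with by an argument that is standard in homological stability (see for example \cite{rw}).

\begin{lemma}\label{lem:zero}
Let $F$ have type $(g,j)$ with $g\geq3$ and let $a$ be a vertex of $Y_1(F)$. If $D_{q-1}$ vanishes on all surfaces of type $(g-2,j)$ then $D_q(F_a)\to D_q(F)$ is zero.
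\end{lemma}

\begin{proof}
Choose $\mu\in M(F_a)$ and let $F_0$ be the result of cutting along $a$ and $\mu$. The map in question is induced by the inclusion of pairs
\[(G(F_a),G(F_0))\to(G(F),G(F_\mu)).\]
The surface $F$ is the boundary connected sum of $F_0$ with two M\"obius bands, the neighbourhoods of $a$ and $\mu$. One of the two half twists exchanging these crosscaps, say $t\in\Gamma(F)$, conjugates $G(F_a)$ onto $G(F_\mu)$. It centralises $G(F_0)$.

On the bar complex of $G(F)$ conjugation by $t$ is chain homotopic to the identity, by a homotopy which on chains of $G(F_0)$ is the cross product with the $1$--cycle $[t]$. So the image of $x\in D_q(F_a)$ is, up to sign, the image in $D_q(F)$ of
\[\partial x\times[t]\in H_q(G(F);\Lambda_\varepsilon),\qquad\text{where }\partial x\in H_{q-1}(G(F_0);\Lambda_\varepsilon).\]
If $g=3$ then $\partial x=0$ by hypothesis. Otherwise the hypothesis says that $\partial x$ comes from $G(F_1)$, where $F_1$ is obtained by splitting a third M\"obius band off $F_0$. The braid group on the three crosscaps centralises $G(F_1)$. In it $t$ is conjugate to a half twist $t'$ exchanging the third crosscap with that of $a$, and $t'\in G(F_\mu)$. So $\partial x\times[t]$ comes from $G(F_\mu)$ and vanishes in $D_q(F)$.
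\end{proof}

\section{Stability away from the prime $2$}
\subsection{Outline and informal discussion}
The group $D_q(F)$ is assembled from the groups $D_{q-p+1}(F_\sigma)$. For an induction with slope $1/2$, a system of $p\geq2$ arcs should therefore use up at most $2(p-1)$ crosscaps. By \eqref{eq:genus} the graphs of type $1$ which use more are those with $u=1$, and there is exactly one for each $p$. For $p=2$ it consists of two interlaced loops and trades three crosscaps for one degree. This is the origin of the slope $1/3$.

Each of these graphs is a face of a larger graph using the same number of crosscaps, with multiplicity $2$ for $p=2$ and multiplicity $1$ otherwise. The two cut surfaces differ by a free circle. So after inverting $2$ the unwanted term cancels, provided that free circles have no effect in a range which is \emph{better by one crosscap} than the range being proved.

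Using graphs of type $2$ we find that the only obstruction to this is the $(-1)$--eigenspace of the reflection. We are thus led to prove a statement in which a signed circle counts as a crosscap. The arc complexes gain no connectivity from signed circles, but Proposition~\ref{prop:signed} takes over exactly where their connectivity runs out.

\subsection{Cancelling the extremal graphs}
In both lemmas $F$ has type $(g,j)$ and $p\geq2$.

\begin{lemma}\label{lem:star}
In the spectral sequence for $Y_1(F)$ suppose that the summands of $E^1_{p,s}$ with $u\geq2$ vanish, and that capping is bijective on $D_s$ for all surfaces of type $(g-2p+1,j)$. Then $E^1_{p,s}$ has at most one non-zero summand and the image of $d^1\co E^1_{p+1,s}\to E^1_{p,s}$ contains $2E^1_{p,s}$.
\end{lemma}

\begin{proof}
A symmetric matrix over $\FF$ with $1$ on the diagonal has rank $1$ only if all its entries are $1$. So the only graph with $u=1$ is
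\[\sigma=a_1a_2\cdots a_p\,a_1a_2\cdots a_p.\]
We may assume that it occurs in $F$. Consider the graph
\[\tau=c\,a_1\,c\,a_2\cdots a_p\,a_1a_2\cdots a_p,\]
in which $c$ interlaces only $a_1$. Its intersection matrix has three distinct rows and these are independent, so $\tau$ has $u=3$. By \eqref{eq:genus} it occurs in $F$, and both $F_\tau$ and $F_\sigma$ have genus $g-2p+1$.

Regluing an arc without changing the genus splits a boundary circle in two. So if we identify $D_s(F_\tau)$ and $D_s(F_\sigma)$ with $\wD_s(g-2p+1,j)$, Lemma~\ref{lem:band} shows that $d^1$ is multiplication by the signed number of faces of $\tau$ with graph $\sigma$. Deleting the first arc $c$ gives one such face. For $p\geq3$ there are no others. For $p=2$, deleting the third arc $a_2$ gives one more, with the same sign. So the number is $1$ or $2$.
\end{proof}

\begin{lemma}\label{lem:planar}
In the spectral sequence for $Y_2(F)$ suppose that the summands of $E^1_{p,s}$ with $u\geq1$ vanish, and that capping is bijective on $D_s$ for all surfaces of type $(g-2p+2,j)$. Then $d^1\co E^1_{p+1,s}\to E^1_{p,s}$ is surjective.
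\end{lemma}

\begin{proof}
Let $\sigma$ be a graph with $p$ edges and $u=0$ occurring in $F$. Its thickening is orientable, so its edges are all twisted or all untwisted. The thickening has $p\geq2$ boundary circles, each passing through both vertices. Form $\tau$ by adding an edge $c$ with the opposite twisting, which starts at the first vertex on one of these circles and ends at the second vertex on a different one.

The new edge merges two boundary circles, so $\tau$ has $u=2$. By \eqref{eq:genus} it occurs in $F$, and both $F_\tau$ and $F_\sigma$ have genus $g-2p+2$. Every face of $\tau$ other than $\sigma$ contains $c$ and an edge of $\sigma$, so it has unorientable thickening and $u\geq1$. By Lemma~\ref{lem:band} it follows that $d^1$ maps $D_s(F_\tau)$ isomorphically onto the summand $D_s(F_\sigma)$.
\end{proof}

\subsection{The stability theorem}
\begin{theorem}\label{thm:half}
Let $\Lambda=\Zh$ and let $F$ be a decorated surface of type $(g,j)$.
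\begin{enumerate}
\item If $g+j\geq2q+2$ then $D_q(F)=0$.
\item If $g+j\geq2q+1$ then the capping map $D_q(F)\to\wD_q(g,j)$ is bijective.
\end{enumerate}
In particular $H_q(\Gamma_{g,b},\Gamma_{g-1,b};\Zh)=0$ for $b\geq1$ and $g\geq2q+2$.
\end{theorem}

\begin{proof}
We use induction on $q$, for all $F$ at once. The case $q=0$ is clear, so let $q\geq1$. If $q<j$ all the groups vanish, so we assume $j\leq q$.

We first prove (1). Here $g\geq2q+2-j\geq q+2$, so $E^\infty_{0,q}=0$ in the spectral sequence for $Y_1(F)$. It is enough to show that every differential arriving at position $(0,q)$ is zero. For $d^1$ this follows from Lemma~\ref{lem:zero} and the induction hypothesis, since $g\geq3$ and $g-2+j\geq2(q-1)+2$.

For $p\geq2$ the differential $d^p$ starts at position $(p,s)$ with $s=q-p+1<q$. If $F_\sigma$ has genus $g'=g-2p+u$ then
\[g'+j\geq2s+u.\]
By induction the summands with $u\geq2$ vanish and capping is bijective in the genus corresponding to $u=1$. So Lemma~\ref{lem:star} gives $E^2_{p,s}=0$. This proves (1) in degree $q$ for all decorated surfaces.

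For (2) it is enough to show that gluing a disc to one free circle $S$ induces a bijection on $D_q$. Place $v'$ on $S$. Now $g\geq q+1$, so $E^\infty_{0,q}=0$ in the spectral sequence for $Y_2(F)$. Let $p\geq2$ and $s=q-p+1$. If $F_\sigma$ has genus $g'=g-2p+2+u$ then
\[g'+j\geq2s+1+u.\]
By induction Lemma~\ref{lem:planar} applies and gives $E^2_{p,s}=0$. Hence $d^1\co E^1_{1,q}\to D_q(F)$ is surjective.

There are two graphs of type $2$ with one edge, and a diffeomorphism reflecting $S$ and fixing $v'$ exchanges the two orbits. So if $a$ is any vertex of $Y_2(F)$ and $L$ is the image of $D_q(F_a)\to D_q(F)$ then $D_q(F)=L+rL$. The surface $F^S$ has type $(g,j+1)$, so $D_q(F^S)=0$ by (1). By \eqref{eq:eigen} this means that $r$ is the identity, and so $L=D_q(F)$.

Finally the inclusion of $F_a$ into $F\cup_SD^2$ is isotopic to a diffeomorphism. So the composite $D_q(F_a)\to D_q(F)\to D_q(F\cup_SD^2)$ is bijective. The first map is surjective, so the second is bijective.
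\end{proof}

\begin{corollary}\label{cor:stable}
For $b\geq0$ and $g\geq2q+3$ the Madsen--Tillmann map induces an isomorphism
\[H_q(\Gamma_{g,b};\Zh)\cong H_q(\Omega^\infty_0MTO(2);\Zh).\]
\end{corollary}

\begin{proof}
For $b\geq1$ this map becomes an isomorphism in the colimit over $g$, by \cite{wahl,gmtw}. By Theorem~\ref{thm:half} the colimit is attained once $g\geq2q+3$.

For $b=0$ we follow \cite{rw}. The semi-simplicial space whose $p$--simplices are the $(p+1)$--tuples of distinct framed points of $N_{g,0}$ has weakly contractible realisation. Taking homotopy orbits gives a spectral sequence with $E^1_{p,s}=H_s(\Gamma_{g,p+1};\Zh)$ converging to the homology of $B\Diff(N_{g,0})$. For $s\leq q$ the case $b\geq1$ identifies all the groups in the $s$--th row with the stable group, compatibly with the face maps. These rows of $E^2$ are therefore concentrated in the column $p=0$, where they are the stable homology. Since $g\geq3$ we have $B\Diff(N_{g,0})\simeq B\Gamma_{g,0}$ by Earle and Eells \cite{ee}.
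\end{proof}

\section{The integral stable range}
\subsection{An upper bound for the first unstable group}
The first statement below is the range of Randal-Williams \cite{rw}, which comes out of the same induction as the second.

\begin{proposition}\label{prop:upper}
Let $\Lambda=\Z$ and let $F$ have type $(g,0)$. If $g\geq3q+2$ then $D_q(F)=0$. If $q\geq1$ and $g=3q+1$ then $D_q(F)$ has order at most $2$.
\end{proposition}

\begin{proof}
We use induction on $q$, the case $q=0$ being clear. Let $q\geq1$ and $g\geq3q+1$. In the spectral sequence for $Y_1(F)$ we have $E^\infty_{0,q}=0$, and $d^1\co E^1_{1,q}\to E^1_{0,q}$ is zero by Lemma~\ref{lem:zero}. For $p\geq2$ a summand of $E^1_{p,q-p+1}$ vanishes by induction if
\[g-2p+u\geq3(q-p+1)+2,\qquad\text{that is, if}\quad g-3q\geq5-p-u.\]
This always holds when $g\geq3q+2$. When $g=3q+1$ it fails only for $(p,u)=(2,1)$. Then $D_q(F)$ is a quotient of $E^2_{2,q-1}$, which is a subquotient of a single group $D_{q-1}(F_\sigma)$ with $F_\sigma$ of genus $3(q-1)+1$. For $q\geq2$ this has order at most $2$ by induction. For $q=1$ it is $\Z$, and since capping is bijective on $D_0$, Lemma~\ref{lem:star} shows that $E^2_{2,0}$ has order at most $2$.
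\end{proof}

\subsection{A twisted characteristic class}
We now work over $\Q$. The following construction is an unorientable version of the twisted Miller--Morita--Mumford classes of Kawazumi \cite{kawazumi}. The use of an exterior power which vanishes in lower genus goes back to Morita \cite{morita}.

Let $\pi\co E\to B$ be a smooth bundle with connected base and closed fibre $N=N_{g,0}$, and let $w$ be the orientation local system of the vertical tangent bundle. Put
\[V=H_1(N;w)\cong H^1(N;\Q),\]
a local system of rank $g-1$ on $B$. Since $H^0(N;w)=0$, the Serre spectral sequence shows that for any local system $W$ on $B$ restriction to the fibre is an isomorphism
\begin{equation}\label{eq:fibre}
H^1(E;W\otimes w)\cong H^0(B;\operatorname{Hom}(V,W)).
\end{equation}
Let $\omega\in H^1(E;V\otimes w)$ correspond to the identity of $V$. As $w^3=w$ we can integrate $\omega^3$ along the fibre.

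\begin{definition}
We set $\kappa=\pi_!(\omega^3)\in H^1(B;\bigwedge^3V)$ and $\delta=\bigwedge^{g-1}V$.
\end{definition}

Products are formed using the exterior product on coefficients, so $\omega$ and $\kappa$ are central. The monodromy of $\delta$ is a character with values $\pm1$, since $V$ contains an invariant lattice. If $g=3q+1$ then $\kappa^q\in H^q(B;\delta)$. We apply this to the universal bundle over $B\Gamma_{g,b}$, with discs glued to the boundary circles of the fibres.

\begin{lemma}\label{lem:restrict}
For $q\geq1$ the class $\kappa^q\in H^q(\Gamma_{3q+1,b};\delta)$ vanishes on $\Gamma_{3q,b}$.
\end{lemma}

\begin{proof}
Over $B=B\Gamma_{3q,b}$ the bundle contains a product $B\times M$, where $M$ is a M\"obius band with core $c$. Let $\phi\in H^1(E;w)$ be dual to $B\times c$. By \eqref{eq:fibre} we have $\phi=\phi_0(\omega)$, where $\phi_0\co V\to\Q$ is the invariant functional given by $[c]\neq0\in H_1(N;\Q)$. Let $V'=\ker\phi_0$, which has rank $3q-1$.

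The dual of $V'$ is $H_1(N;\Q)/[c]$. It is generated by the cores of the other $3q$ crosscaps, which sum to zero and are permuted transitively by half twists. So it has no non-zero coinvariants, and $H^0(B;V')=0$. Contraction with $\phi_0$ gives exact sequences
\[0\to\textstyle\bigwedge^kV'\to\bigwedge^kV\xrightarrow{\ \iota\ }\bigwedge^{k-1}V'\to0.\]
The case $k=2$ now shows that $H^1(B;\bigwedge^2V')\to H^1(B;\bigwedge^2V)$ is injective.

The image of $\iota\kappa$ under this injection is $\pm3\pi_!(\phi\,\omega^2)$. Since $H^\bullet(M;w)=0$ the class $\omega$ vanishes on $B\times M$, which supports $\phi$. So $\phi\,\omega=0$ and hence $\iota\kappa=0$. By the case $k=3$ the class $\kappa$ lifts to $H^1(B;\bigwedge^3V')$. Then $\kappa^q$ lifts to a class with coefficients in $\bigwedge^{3q}V'=0$.
\end{proof}

To show that $\kappa^q$ is not zero we need two calculations in low genus.

\begin{lemma}\label{lem:four}
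The class $\kappa\in H^1(\Gamma_{4,1};\delta)$ is non-zero.
\end{lemma}

\begin{proof}
Let $a\subset N_{4,0}$ be a two-sided curve whose complement $P$ is a torus with two holes. We evaluate $\kappa$ on the mapping torus of the Dehn twist about $a$.

The orienting double of $N_{4,0}$ is a closed oriented surface $\Sigma=P\cup\rho P$ of genus $3$, where $\rho$ is the deck transformation. It exchanges the two boundary curves $a'$ and $a''$ of $P$ and reverses orientation. So the twist lifts to the bounding pair map $f=T_{a'}T_{a''}^{-1}$, which acts trivially on $H=H_1(\Sigma;\Q)$. We identify $V$ with the $(-1)$--eigenspace of $\rho$ on $H$. If $x,y$ is a symplectic pair in $P$ then $x,y,\rho x,\rho y,[a']$ are independent and $\rho[a']=-[a']$. So $x$, $y$ and $[a']$ project to a basis of $V$.

By Johnson \cite{johnson1,johnson2} the triple cup product of the mapping torus of $f$ is $\pm x\wedge y\wedge[a']\in\bigwedge^3H$, up to multiples of the intersection element of $\bigwedge^2H$. That element is negated by $\rho$, so it projects to zero in $\bigwedge^2V$. The value of $\kappa$ is therefore a non-zero multiple of the projection of $x\wedge y\wedge[a']$ to $\bigwedge^3V$, which is non-zero.
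\end{proof}

The second calculation is a case of the contraction formulae of Kawazumi and Morita \cite{km}. Let $\Sigma_{3,1}$ be the oriented surface of genus $3$ with one boundary circle, and let $H=H_1(\Sigma_{3,1};\Q)$. Capping the universal bundle gives a bundle $E''$ of closed surfaces over $B''=B\Gamma(\Sigma_{3,1})$, with a section having trivial normal bundle. Let $\eta\in H^1(E'';H)$ be the class which vanishes on the section and restricts to the identity of $H$ on the fibre. Put $\nu=\pi_!(\eta^3)\in H^1(B'';\bigwedge^3H)$.

\begin{lemma}\label{lem:three}
The class $\nu^2\in H^2(B'';\bigwedge^6H)\cong H^2(B'';\Q)$ is non-zero.
\end{lemma}

\begin{proof}
We work on $E''\times_{B''}E''$ and use subscripts for pullbacks from the two factors. Let $s$ be the class dual to the section, $\Theta$ the class dual to the diagonal and $e$ the vertical Euler class. Then $s^2=es=0$. Let $\theta=\langle\eta_1,\eta_2\rangle$ be formed with the intersection pairing. For a suitable sign of the pairing
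\[\theta=\Theta-s_1-s_2.\]
Indeed both sides vanish where either coordinate lies on the section. Classes of degree $2$ with this property form the summand $H^0(B'';H\otimes H)$, and so are determined on the fibre, where the formula is the K\"unneth decomposition of the diagonal. Restricting to the diagonal gives $\psi=\langle\eta,\eta\rangle=e-2s$.

We have $\nu^2=\pi_!(\eta_1^3\eta_2^3)$. The isomorphism $\bigwedge^6H\cong\Q$ is the Pfaffian, a signed sum over the $15$ pairings of six factors. Its signs cancel those arising from permuting classes of degree $1$. Up to a non-zero constant it therefore takes $\eta_1^3\eta_2^3$ to $6\theta^3+9\psi_1\psi_2\theta$. Both $\theta^2$ and $\psi_1\psi_2$ are annihilated by $s_1$ and $s_2$, so in each term we may replace one factor $\theta$ by $\Theta$. The integral is then $15\pi_!(\psi^2)=15\pi_!(e^2)$.

By Meyer \cite{meyer} there are bundles over surfaces with closed fibre of genus $3$ and non-zero signature, so $\pi_!(e^2)\neq0$ on the mapping class group of the closed surface. The map from $B''$ to its classifying space has as fibre the unit tangent bundle of the surface, whose $H^1$ has no non-zero invariants. So this map is injective on $H^2$.
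\end{proof}

\begin{proposition}\label{prop:nonzero}
For all $q\geq0$ and $b\geq1$ the class $\kappa^q\in H^q(\Gamma_{3q+1,b};\delta)$ is non-zero.
\end{proposition}

\begin{proof}
By restricting along $\Gamma_{g,1}\to\Gamma_{g,b}$ we may assume $b=1$. The case $q=0$ is trivial and the case $q=1$ is Lemma~\ref{lem:four}. We pass from $q$ to $q+2$.

Let $E'\to B'=B\Gamma_{3q+1,1}$ be the capped universal bundle, and now write $V'$, $\omega'$ and $\kappa'$ for its local system and classes. Boundary connected sum with $\Sigma_{3,1}$ gives a map $B'\times B''\to B\Gamma_{3q+7,1}$. The induced bundle $E$ is the fibrewise connected sum of $E'$ and $E''$, and $V=V'\oplus H$. Pull $\omega'$ and $\eta$ back along the maps collapsing the other summand, trivialising $w$ on $\Sigma_{3,1}$ by the orientation. Then $\omega=\omega'+\eta$ by \eqref{eq:fibre}.

The class $\eta$ is supported on the part of $E$ with fibre $\Sigma_{3,1}$, and there $\omega'$ is the pullback of a class $k\in H^1(B';V')$. Since $\pi_!(\eta)=0$ for degree reasons, we obtain
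\[\kappa=\kappa'+3k\,\Omega+\nu,\qquad\text{where }\Omega=\pi_!(\eta^2)\in H^0(B'';\textstyle\bigwedge^2H).\]
Only $\nu$ has positive degree on $B''$, and $\nu^2\Omega=0$ because $\bigwedge^8H=0$. So the K\"unneth component of $\kappa^{q+2}$ of bidegree $(q,2)$ is
\[\binom{q+2}{2}(\kappa')^q\times\nu^2.\]
This is non-zero by induction and Lemma~\ref{lem:three}.
\end{proof}

\begin{theorem}\label{thm:sharp}
For all $q\geq1$ and $b\geq1$ we have $H_q(\Gamma_{3q+1,b},\Gamma_{3q,b};\Z)\cong\Z/2$.
\end{theorem}

\begin{proof}
We omit the pair of groups from the notation. Let $\Z_\delta$ be $\Z$ with the same monodromy as $\delta$. The group $H_q(\Z_\delta)$ is finitely generated, since $B\Gamma_{g,b}$ has the homotopy type of a finite complex (for example by the M\"obius graph decomposition \cite{braun}). By Lemma~\ref{lem:restrict} and Proposition~\ref{prop:nonzero} it has positive rank. The reduction of $\Z_\delta$ modulo $2$ is the trivial module, so universal coefficients give $H_q(\FF)\neq0$.

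By Proposition~\ref{prop:upper} we have $H_{q-1}(\Z)=0$, so $H_q(\Z)\otimes\FF\cong H_q(\FF)$ is non-zero. By the same proposition $H_q(\Z)$ has order at most $2$.
\end{proof}

\begin{remark}
For $g\geq2$ let $T_{g,b}\subset\Gamma_{g,b}$ be the kernel of $\delta$, which has index $2$. By Shapiro's lemma $H_q(\Gamma_{g,b};\delta)$ is a natural summand of $H_q(T_{g,b};\Q)$. So we have also shown that $H_q(T_{3q,b};\Q)\to H_q(T_{3q+1,b};\Q)$ is never surjective for $q\geq1$. For $q=1$ compare Stukow's calculation for the twist subgroup \cite{stukow1}. Thus Theorem~\ref{thm:half} fails for this subgroup, even rationally.
\end{remark}

\subsection{Summary of the stable ranges}
We collect our results without reference to decorated surfaces. For $b\geq1$ and a coefficient ring $R$, let $s_q\co H_q(\Gamma_{g,b};R)\to H_q(\Gamma_{g+1,b};R)$ be the map given by adding a crosscap. Let $\mathcal{K}_g$ be the moduli space of closed unorientable Klein surfaces with $g\geq3$ crosscaps, or equivalently of real algebraic curves of genus $g-1$ without real points. It has the rational homology of $\Gamma_{g,0}$. Theorem~\ref{thm:half}, Corollary~\ref{cor:stable}, Proposition~\ref{prop:upper} and Theorem~\ref{thm:sharp} give the following.

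\begin{theorem}\mbox{}
\begin{itemize}
\item Over $\Z$ the map $s_q$ is surjective and $s_{q-1}$ is injective for $g\geq3q+1$. This is the range of Randal-Williams. For every $q\geq1$ exactly one of these two assertions fails when $g=3q$, with cokernel or kernel $\Z/2$.
\item Over $\Zh$ the map $s_q$ is surjective for $g\geq2q+1$ and bijective for $g\geq2q+3$.
\item In degrees up to $(g-3)/2$ there is an isomorphism
\[H^\bullet(\mathcal{K}_g;\Q)\cong\Q[\zeta_1,\zeta_2,\ldots],\qquad\deg\zeta_i=4i.\]
\end{itemize}
\end{theorem}

We do not know whether the slope $1/2$ is optimal over $\Zh$ or over $\Q$.

\end{document}
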